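\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}

\title{Discrete Cube Skeletons by Pigeonhole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0\leq k<n$.  Menezes, completing work of Thornton, showed that the
smallest union of axis-parallel cube $k$-skeletons in $\Z^n$ with $N$ distinct
centers has size of order $N^{1-(n-k)/(2n^2)}$.  We give a short elementary
proof of both bounds.  The lower bound comes from one pigeonhole lemma and a
geometric series, without entropy or induction on the number of centers.  The
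upper bound comes from the Chinese remainder theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $0\leq k<n$ be integers.  Place an axis-parallel lattice cube around each
of $N$ points of $\Z^n$.  The radii may differ, so the $k$-skeletons of the
cubes can be made to overlap heavily.  The problem is to find how few points
their union can have.

Put $[m]=\{1,\ldots,m\}$.  The $k$-skeleton with center $x\in\Z^n$ and integer
radius $r\geq1$ is
\[
 \cS_k(x,r)=\bigl\{y\in x+\{-r,\ldots,r\}^n:
 |y_i-x_i|=r\text{ for at least $n-k$ indices }i\bigr\}.
\]
In particular, $\cS_0(x,r)=x+r\{\pm1\}^n$ consists of the vertices.  Denote by
$F_{n,k}(N)$ the least size of a set $B\subset\Z^n$ that contains a
$k$-skeleton around every point of some $N$-point set $S\subset\Z^n$.
Throughout,
\[
 \ell=n-k,\qquad \theta=\frac{\ell}{2n},\qquad
 \beta=1-\frac{\theta}{n}=1-\frac{n-k}{2n^2}.
\]

\begin{theorem}[Menezes, Thornton]\label{thm:main}
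There are positive constants $c_{n,k}$ and $C_{n,k}$, depending only on $n$
and $k$, such that all $N\geq1$ satisfy
\[
 c_{n,k}N^{\beta}\leq F_{n,k}(N)\leq C_{n,k}N^{\beta}.
\]
\end{theorem}

Keleti, Nagy, and Shmerkin settled the case $n=2$, apart from a logarithmic
loss for square boundaries, where $\beta=7/8$
\cite[Theorems~1.6 and~1.7]{KNS}.  In all dimensions, Thornton obtained the
upper bound, the lower bound for $k=0$, and the lower bound with any exponent
less than $\beta$ \cite{Thornton}.  Menezes reached the exponent $\beta$ for
every $k$ \cite[Theorem~1.1]{Menezes}.  That proof applies Shearer's entropy
inequality twice, runs a strong induction on $N$ with separate cases for large
and small radii, and takes the upper bound from Thornton's signed-digit
construction.  The proof below needs none of these tools.

For the lower bound, we split a finite set greedily into small pieces that lie
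in distinct flats.  Applied to the centers, this counts vertices; applied to
the vertices, it counts faces.  The outcome is that a group of at most
$\rho^n$ cubes with radii at least $\rho/2$ has $O(\rho^\theta)$ centers per
point of its union.  This estimate is linear in the size of the union, so we
can add it over groups, with $\rho$ running through the powers of two up to
about $N^{1/n}$.  The sum is geometric, and no logarithm appears.  For the
upper bound, we choose each radius by solving $2n$ congruences.
Section~\ref{sec:remarks} gives the sources of the ideas we use.

\section{Counting lemmas}

Given a basis of $\R^n$, an \emph{$m$-flat} is a translate of the span of $m$
of the basis vectors.  Every point lies in exactly $\binom nm$ such flats.

\begin{lemma}[Greedy partition]\label{lem:greedy}
Fix a basis of $\R^n$ and an integer $0\leq m\leq n$.  Every nonempty finite
set $T\subset\R^n$ has a partition into pieces $T_1,\ldots,T_s$ of size at most
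$|T|^{m/n}$ that lie in distinct $m$-flats $P_1,\ldots,P_s$, respectively.
\end{lemma}

\begin{proof}
Use the coordinates of the given basis.  Suppose that a $d$-flat, $d\geq1$,
contains exactly $u\geq1$ points of $T$.  One of its $d$ free coordinates takes
at least $u^{1/d}$ values on these points.  Fixing that coordinate at the least
frequent of these values gives a $(d-1)$-flat with between $1$ and
$u^{(d-1)/d}$ points of $T$.  Descending in this way from $\R^n$, we reach an
$m$-flat with between $1$ and $|T|^{m/n}$ points of $T$.

Remove those points as the first piece, and repeat with what remains.  The size
bound persists as the set shrinks, and an emptied flat is never chosen again.
\end{proof}

From now until the end of Section~\ref{sec:lower}, fix a finite set
$S\subset\Z^n$ and an integer radius $r_x\geq1$ for each $x\in S$.  For
$T\subset S$, write
\[
 V(T)=\bigcup_{x\in T}\cS_0(x,r_x),\qquad
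 Y(T)=\bigcup_{x\in T}\cS_k(x,r_x).
\]

\begin{lemma}[Vertex count]\label{lem:vertices}
If $T\subset S$ and $0<|T|\leq\rho^n$ with $\rho>0$, then
$|T|\leq n\sqrt\rho\,|V(T)|$.
\end{lemma}

\begin{proof}
The vectors in $\{\pm1\}^n$ span $\R^n$, so we can choose a basis among them.
Apply Lemma~\ref{lem:greedy} to $T$ with this basis and $m=1$.  If the line
$P_i$ has direction $v\in\{\pm1\}^n$, then each $x\in T_i$ is the midpoint of
the two points $x\pm r_xv$ of $V(T)\cap P_i$.  Hence
$|T_i|\leq|V(T)\cap P_i|^2$.  Also $|T_i|\leq\rho$, and the geometric mean of
these two bounds is
\[
 |T_i|\leq\sqrt\rho\,|V(T)\cap P_i|.
\]
Sum over $i$, noting that each point lies on at most $n$ of the lines.
\end{proof}

\section{Faces of large cubes}

A second use of the greedy partition passes from vertices to $k$-faces.

\begin{lemma}[Face count]\label{lem:faces}
Let $\rho>0$ and $T\subset S$.  If $0<|T|\leq\rho^n$ and $r_x\geq\rho/2$ for all
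$x\in T$, then
\[
 |T|\leq n\binom nk\rho^{\theta}\,|Y(T)|.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:greedy} to $V(T)$ with the standard basis and $m=k$.  The
pieces have size at most $|V(T)|^{k/n}$, so at least $|V(T)|^{\ell/n}$ distinct
$k$-flats meet $V(T)$.  A $k$-flat through a vertex of the cube around $x$
contains a whole $k$-face of that cube, and hence at least
$(2r_x+1)^k\geq\rho^k$ points of $Y(T)$.  Each point lies in $\binom nk$ flats.
By Lemma~\ref{lem:vertices} and $\rho\geq|T|^{1/n}$,
\[
 \binom nk|Y(T)|
 \geq\rho^k\,|V(T)|^{\ell/n}
 \geq|T|^{k/n}\left(\frac{|T|}{n\sqrt\rho}\right)^{\ell/n}
 \geq\frac{|T|}{n\rho^{\theta}}.\qedhere
\]
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{proposition}\label{prop:lower}
If $|S|=N\geq1$, then
\[
 N^\beta\leq6n^2\,3^n\binom nk\,|Y(S)|.
\]
\end{proposition}

\begin{proof}
Let $q\geq0$ be the least integer with $2^{qn}\geq N$, so that
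$2^q<2N^{1/n}$.  Partition $S$ into the levels
\[
 S_j=\{x\in S:2^{j-1}<r_x\leq2^j\}\quad(0\leq j<q),\qquad
 S_q=\{x\in S:2^{q-1}<r_x\}.
\]
We claim that
\begin{equation}\label{eq:level}
 |S_j|\leq3^n\,n\binom nk\,2^{j\theta}\,|Y(S)|\qquad(0\leq j\leq q).
\end{equation}

Since $|S_q|\leq N\leq2^{qn}$, Lemma~\ref{lem:faces} with $\rho=2^q$ gives the
claim for $j=q$.  For $j<q$, put $\rho=2^j$ and tile $\Z^n$ by translates $Q$
of $[\rho]^n$.  Each set $S_j\cap Q$ has at most $\rho^n$ points, so
Lemma~\ref{lem:faces} applies to it whenever it is nonempty.  Its radii are at
most $\rho$, so $Y(S_j\cap Q)$ lies in the block of $3^n$ tiles centered at
$Q$.  Thus
\[
 \sum_Q|Y(S_j\cap Q)|\leq3^n|Y(S)|,
\]
and summing Lemma~\ref{lem:faces} over $Q$ proves \eqref{eq:level}.

Because $1/(2n)\leq\theta\leq1/2$,
\[
 \sum_{j=0}^q2^{j\theta}
 \leq\frac{2^{(q+1)\theta}}{2^\theta-1}
 \leq\frac{(4N^{1/n})^\theta}{\theta\ln2}
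 \leq6nN^{1-\beta}.
\]
Adding \eqref{eq:level} over $j$ and dividing by $N^{1-\beta}$ gives the
proposition.
\end{proof}

\section{The upper bound}

We choose the radii so that all the numbers $x_i\pm r_x$ fall in a sparse set
of multiples.

\begin{proposition}\label{prop:upper}
There is a constant $C_{n,k}$ with $F_{n,k}(N)\leq C_{n,k}N^\beta$ for all
$N\geq1$.
\end{proposition}

\begin{proof}
Put
\[
 h=\lceil N^{1/(2n^2)}\rceil,\qquad
 m_i=1+i\,(2n)!\,h\quad(i\in[2n]),\qquad
 M=m_1\cdots m_{2n}.
\]
The $m_i$ are pairwise coprime.  Indeed, a prime dividing $m_i$ and $m_j$ with
$i<j$ divides $jm_i-im_j=j-i$.  It therefore divides $(2n)!$ and cannot divide
$m_i$.  Note also that $h\leq m_i\leq(2n+1)!\,h$.

Let $I=\{1-M,\ldots,2M\}$, and let $D$ consist of the elements of $I$ that are
divisible by some $m_i$.  Then $|I|=3M$ and $|D|\leq2n\cdot3M/h$.  Let $B$ be
the set of points of $I^n$ with at least $\ell$ coordinates in $D$.

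For each $x\in[M]^n$, the Chinese remainder theorem gives an $r\in[M]$ with
\[
 r\equiv x_i\pmod{m_i},\qquad r\equiv-x_i\pmod{m_{n+i}}\qquad(i\in[n]).
\]
All the numbers $x_i\pm r$ lie in $D$, so $\cS_k(x,r)\subset B$.  This provides
$M^n\geq h^{2n^2}\geq N$ centers, of which we keep any $N$.  Finally,
\[
 |B|\leq\binom nk|D|^\ell|I|^k
 \leq\binom nk(2n)^\ell\,\frac{(3M)^n}{h^\ell}
 =O_n\bigl(h^{2n^2-\ell}\bigr)=O_n(N^\beta),
\]
since $h\leq2N^{1/(2n^2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Any admissible set $B$ contains $Y(S)$ for some $N$-point set $S$ and some
choice of radii.  Proposition~\ref{prop:lower} therefore gives the lower bound
with $c_{n,k}^{-1}=6n^23^n\binom nk$.  Proposition~\ref{prop:upper} is the upper
bound.
\end{proof}

\section{Remarks and related work}\label{sec:remarks}

Counting midpoints on diagonals, sorting radii dyadically, and localizing to
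tiles all go back to Keleti, Nagy, and Shmerkin \cite[Section~4]{KNS}.  Their
logarithm arises from keeping only the most popular level.  The route from
centers to vertices to faces is Thornton's \cite[Lemma~2.4 and
Theorem~2.7]{Thornton}.  Thornton proves its two steps by induction on the
dimension and the Kruskal--Katona theorem, while Menezes proves them by
entropy.  Here Lemma~\ref{lem:greedy} does both.  The cutoff at radius about
$N^{1/n}$ is the one used in \cite{Menezes}.

Lemma~\ref{lem:greedy} is a pigeonhole substitute for the Loomis--Whitney
inequality \cite{LW}.  Repeatedly deleting a line with few points is a
familiar device, for instance in the joints problem \cite{KSS}.  Olivo and
Shmerkin select faces of skeletons by a similar greedy process, taking
Thornton's estimate as input \cite[Lemma~2.3]{OS}.  They also sum a geometric
series with ratio $2^\theta$ over dyadic radii to bound a maximal operator
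\cite[Theorem~3.2]{OS}.  That bound is a continuous counterpart of our
treatment of the levels $j<q$.

The set $B$ in Proposition~\ref{prop:upper} has the same product form as in
\cite{KNS,Thornton}.  There each of the $2n$ numbers $x_i\pm r$ is given a
vanishing digit, and here it is given a vanishing residue.  Choosing the
representative $r\in[M]$ makes the radius positive without further argument.
The coprime moduli are those of G\"odel's coding of finite sequences
\cite{Godel}.  Green and Ruzsa use congruences to several moduli to build small
sets for the related arithmetic Kakeya problem \cite{GR}.

\end{document}
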